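# Existence and Regularity of Invariant Graphs for Cocycles in Bundles: a proof by shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of D. Chen's existence and regularity theorems for invariant graphs of bundle correspondences under the (A)(B) condition. The graph is constructed as a limit of solutions of finite boundary value problems. One weighted shadowing inequality then yields uniqueness, the asymptotic characterization, continuity, smoothness and the Hölder estimates. Two uniformity claims in the original regularity theorem fail as printed. We give counterexamples and prove the corrected statements.

*Mathematics Subject Classification:* Primary 37D10; Secondary 37D30, 37C50.

## 1. Introduction

### 1.1. Motivation

Invariant manifolds are usually built by Hadamard's graph transform [Had01, HPS77] or by Perron's fixed point problem for sequences [Per29, Irw80]. Chaperon [Cha08] extended the second method to correspondences given by generating maps, under Lipschitz hypotheses that make the problem contractive. Chen [Che19] weakened these hypotheses to the (A)(B) condition, a nonlinear cone condition originating in [MS88], and allowed non-trivial bundles over non-compact bases.

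The proof in [Che19] uses three graph transforms, one for the graph and one for each of its two derivatives. Each Hölder estimate has its own recursion, and an appendix solves these recursions. We know of no other proof in this generality. The recent work [Mac26] on related foliations also proceeds by graph transforms. Our aim is to replace this apparatus by a single inequality.

### 1.2. Nontechnical overview of the results and proofs

**Existence.** The first result is [Che19, Theorem 4.1], together with the characterization of the graph in [Che19, Section 4.4]. Its precise form is Theorem 3.1.

**Theorem A.** *A bundle correspondence with complete metric fibers that satisfies the (A)(B) and spectral conditions has a unique invariant Lipschitz graph near a given pseudo-stable section. The graph consists of the initial points of slowly growing forward orbits.*

**Regularity.** The second result is [Che19, Theorem 6.2], with all eight items. Its precise form is Theorem 4.1.

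**Theorem B.** *If the section is invariant, then under the appropriate gap conditions the graph inherits continuity and smoothness from the correspondence. The graph and its first derivatives are Hölder along the fibers and along the base.*

Two corrections to the printed theorem are necessary. Gap conditions expressed by Lyapunov numbers must hold uniformly in the base point. Also, the fiberwise Hölder constant in item (7) is uniform only on the set $M_1$ where the hypotheses are uniform. The Appendix gives counterexamples to both printed claims. We do not treat the variants of these theorems or the applications in [Che19].

**The proofs.** Lemma 3.3 bounds the distance from a pseudo-orbit to an orbit in any admissible exponential weight. We apply it to three kinds of pseudo-orbits:

- the given section, to obtain existence;
- the zero solution of a variational equation, to obtain derivatives;
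- a solution at a neighboring point, to obtain Hölder estimates.

No space of graphs is needed, and the $C^1$ statements do not depend on any Hölder statement.

Several ingredients are borrowed. Constructing smooth manifolds as limits of boundary value problems is Shilnikov's method [SSTC98, Chapter 5]. Shadowing in sequence spaces is well developed for semilinear systems; see e.g. [BD18]. The first step of Lemma 3.3 is the usual graph transform estimate. Its last step is a local-to-global argument of the kind known for exponential dichotomies [Pal87], and it replaces the passage to iterates in [Che19]. Following two base orbits until they separate is also classical [PSW97, Che19]. Our contribution is the inequality under the (A)(B) condition and the reduction of both theorems to it.

### 1.3. Structure of this paper

Section 2 contains the hypotheses, Section 3 proves Theorem A, and Section 4 proves Theorem B. The only external tools are the contraction principle and elementary calculus in Banach spaces, including the implicit function theorem.

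**Guide to notation.**

- Distances are written $|x-x'|$, and products carry the maximum metric.
- We write $um=u(m)$ and $m_n=u^nm$. A subscript $n$ denotes evaluation at $m_n$.
- For a function $\lambda$ on the base, $\lambda^{[k,n)}=\lambda_k\cdots\lambda_{n-1}$ and $\lambda^{(n)}=\lambda^{[0,n)}$.
- Constants $C$ do not depend on base points, on the time $n$, or on the horizon $N$.

## 2. Hyperbolicity and the (A)(B) condition

### 2.1. Definitions

Let $M$ be a set and $u:M\to M$ a map. Let $X_m,Y_m$ $(m\in M)$ be complete metric spaces. Maps
$$\Phi_m=(F_m,G_m):X_m\times Y_{um}\to X_{um}\times Y_m$$
generate a correspondence $H$ by
$$(x_1,y_1)\in H_m(x_0,y_0)\iff (x_1,y_0)=\Phi_m(x_0,y_1).$$
For two such steps, $\Delta x_j$ and $\Delta y_j$ denote the distances between corresponding entries. The following conditions involve six nonnegative functions on $M$, evaluated at $m$.

- **(A)** If $\Delta x_0\le\alpha\Delta y_0$, then $\Delta x_1\le\alpha'\Delta y_1$ and $\Delta y_0\le\lambda_u\Delta y_1$.
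- **(A′)** $\operatorname{Lip}F_m(x,\cdot)\le\alpha'$ and $\operatorname{Lip}G_m(x,\cdot)\le\lambda_u$.
- **(B)** If $\Delta y_1\le\beta\Delta x_1$, then $\Delta y_0\le\beta'\Delta x_0$ and $\Delta x_1\le\lambda_s\Delta x_0$.

We always assume (B) and the *angle condition*: $\alpha$ and $\beta$ are bounded, $\beta'\circ u\le\beta$, and $\sup\alpha'\cdot(\beta'\circ u)<1$. We also assume one of the following.

- **Case I.** (A′) holds with $\alpha'=\alpha$. Put $b=\lambda_u/(1-\alpha'\cdot\beta'\circ u)$.
- **Case II.** (A) holds with $\alpha'\le\alpha\circ u$. Put $b=\lambda_u$.

Note that (A) implies (A′), and that (B) gives $\operatorname{Lip}F_m(\cdot,y)\le\lambda_s$ and $\operatorname{Lip}G_m(\cdot,y)\le\beta'$.

### 2.2. Hyperbolic sequences

Fix $m$. As an exception to the subscript convention, put $\alpha_0=0$, $\alpha_{n+1}=\alpha'(m_n)$ and $\beta_n=\beta'(m_n)$. Then $\sup\alpha_n\beta_n<1$, and the steps of $\Phi_n$ satisfy
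$$\Delta y_{n+1}\le\beta_{n+1}\Delta x_{n+1}\ \Rightarrow\ \Delta y_n\le\beta_n\Delta x_n,\quad \Delta x_{n+1}\le\lambda_{s,n}\Delta x_n. \tag{2.1}$$
In Case II they also satisfy
$$\Delta x_n\le\alpha_n\Delta y_n\ \Rightarrow\ \Delta x_{n+1}\le\alpha_{n+1}\Delta y_{n+1},\quad \Delta y_n\le\lambda_{u,n}\Delta y_{n+1}. \tag{2.2}$$
A *hyperbolic sequence* is any sequence of maps satisfying (A′), (2.1) and, in Case II, (2.2).

A *chain* is a sequence $z_n=(x_n,y_n)\in X_n\times Y_n$ on an interval of times. Put $p_n=(x_n,y_{n+1})$. The *defect* of the chain at time $n$ is
$$e_n=\max\{|x_n-F_{n-1}(p_{n-1})|,\ |y_n-G_n(p_n)|\},$$
with undefined terms at the endpoints omitted. An *orbit* is a chain whose defects vanish. The *boundary data* of a chain on $[j,N]$ are $(x_j,y_N)$.

**Lemma 2.1.** *Let the fibers be Banach spaces, and let $\Phi_n$ be differentiable at a point $p_n$ for each $n$. For any vectors $r_n$, the affine maps $D\Phi_n(p_n)+r_n$ form a hyperbolic sequence with the same constants.*

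*Proof.* Condition (A′) is clear, and $r_n$ cancels in differences. Let $(\dot x_1,\dot y_0)=D\Phi_n(p_n)(\dot x_0,\dot y_1)$ with $|\dot y_1|\le\beta_{n+1}|\dot x_1|$.

Suppose that $\dot y_1=0$ or that the inequality is strict. Then for small $t>0$ the steps generated by $p_n$ and $p_n+t(\dot x_0,\dot y_1)$ satisfy the premise of (2.1). Divide the conclusion by $t$ and let $t\to0$.

Otherwise replace $\dot y_1$ by $(1-s)\dot y_1$. The left side of the inequality drops by $s|\dot y_1|$, and the right side by at most $\alpha_{n+1}\beta_{n+1}s|\dot y_1|$. The inequality is now strict, and we let $s\to0$. The proof of (2.2) is symmetric. ∎

## 3. Existence of invariant graphs

### 3.1. Statement

A function $\omega:M\to(0,\infty)$ is an *admissible weight* if, for some $A$ and some $\rho<1$,
$$(\lambda_s/\omega)^{(n)}\le A\rho^n,\qquad (b\omega)^{(n)}\le A\rho^n\qquad\text{on }M\text{ for all }n.$$

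**Theorem 3.1.** *Let $i=(i_X,i_Y)$ be a section, and let $\eta,\varepsilon\ge0$ be functions with $\eta\circ u\le\varepsilon\eta$ and*
$$|F_m(i_X(m),i_Y(um))-i_X(um)|\le\eta(um),\qquad |G_m(i_X(m),i_Y(um))-i_Y(m)|\le\eta(m).$$
*Assume $\sup b\max\{\lambda_s,\varepsilon\}<1$. Then there are maps $f_m:X_m\to Y_m$ and $h_m:X_m\to X_{um}$ with the following properties.*

1. *$\operatorname{Lip}f_m\le\beta'(m)$ and $|f_m(i_X(m))-i_Y(m)|\le C\eta(m)$.*
2. *The graph of $f$ is invariant:*
$$(h_m(x),f_m(x))=\Phi_m\big(x,f_{um}(h_m(x))\big). \tag{3.1}$$
*Moreover $\operatorname{Lip}h_m\le\lambda_s(m)$ and $|h_m(i_X(m))-i_X(um)|\le C\eta(um)$.*
3. *Let $\omega\ge\varepsilon$ be admissible. A point lies on the graph of $f_m$ if and only if it starts a forward orbit with $|z_n-i(m_n)|=O(\omega^{(n)})$.*
4. *Let $f'$ have an invariant graph and satisfy (1), with $\eta$ replaced by any $\eta'$ such that $\eta'\circ u\le\varepsilon\eta'$. Then $f'=f$.*

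Cases I and II cover hypotheses (ii) and (ii)′ of [Che19, Theorem 4.1], where our $\varepsilon$ is called $\varepsilon_1$. The functions $\lambda_s,\lambda_u,\varepsilon,\eta$ may be unbounded.

### 3.2. The shadowing inequality

The next three results hold for every hyperbolic sequence.

**Lemma 3.2.** *Any boundary data on $[j,N]$ belong to exactly one orbit. Two orbits with the same $y_N$ satisfy $\Delta y_n\le\beta_n\Delta x_n$ and $\Delta x_{n+1}\le\lambda_{s,n}\Delta x_n$.*

*Proof.* The inequalities follow from (2.1) by backward induction, and they imply uniqueness. For existence, fix $y_N$ and use downward induction on $j$. Let $g_n(x)$ be the entry $y_n$ of the orbit on $[n,N]$ with data $(x,y_N)$. Since $\operatorname{Lip}g_{j+1}\le\beta_{j+1}$, the map $F_j(x_j,g_{j+1}(\cdot))$ is a contraction. Take its fixed point as $x_{j+1}$, and put $y_j=G_j(x_j,g_{j+1}(x_{j+1}))$. ∎

**Lemma 3.3.** *Let $\omega$ be admissible. On $[0,N]$, let $z$ be an orbit and $z'$ a chain with $x_0'=x_0$ and defects $e_n\le E\omega^{(n)}$. Then*
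$$|z_n-z_n'|\le C\big(b^{[n,N)}\Delta y_N+E\omega^{(n)}\big). \tag{3.2}$$
*The constant depends only on $A$, $\rho$ and the bounds in the angle condition.*

*Proof.* Divide the metrics at time $n$ by $\omega^{(n)}$. This preserves $\alpha_n,\beta_n$ and replaces $\lambda_s,\lambda_u$ by $\lambda_s/\omega,\lambda_u\omega$. We may therefore assume that $\omega=1$ and that $\lambda_s^{[k,n)},b^{[k,n)}\le A\rho^{n-k}$.

Take the maps $g_n$ of the preceding proof for the terminal value $y_N$. Put $d_n=|y_n'-g_n(x_n')|$, so that $d_N=\Delta y_N$. Let $(\bar x,\bar y)$ be the successor of $(x_n',g_n(x_n'))$ on the graph of $g_{n+1}$. Then
$$|\bar x-x'_{n+1}|\le\alpha_{n+1}|\bar y-y'_{n+1}|+E,\qquad |\bar y-y'_{n+1}|\le\beta_{n+1}|\bar x-x'_{n+1}|+d_{n+1}.$$
Also $d_n\le\lambda_{u,n}|\bar y-y'_{n+1}|+E$ and $|\bar x-x_{n+1}|\le\lambda_{s,n}\Delta x_n$. Hence
$$\begin{aligned}
d_n&\le\frac{\lambda_{u,n}}{1-\alpha_{n+1}\beta_{n+1}}\,d_{n+1}+CE,\\
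\Delta x_{n+1}&\le\lambda_{s,n}\Delta x_n+C(d_{n+1}+E),\\
\Delta y_n&\le\beta_n\Delta x_n+d_n .
\end{aligned}\tag{3.3}$$

*Case I.* The first line gives $d_n\le b^{[n,N)}\Delta y_N+CE$. The second gives $\Delta x_n\le C\sum_{k\le n}\lambda_s^{[k,n)}(d_k+E)$. Summing the geometric series and using the third line proves (3.2).

*Case II.* If $E=0$, induction in (2.2) gives $\Delta x_n\le\alpha_n\Delta y_n$ and $\Delta y_n\le b^{[n,N)}\Delta y_N$, as required. By the triangle inequality, it remains to treat an orbit $z$ with the same boundary data as $z'$.

Let $D=\max_n|z_n-z_n'|$ be attained at $n$. Let $w$ be the orbit on the window $[n-\ell,n+\ell]\cap[0,N]$ with the boundary data of $z'$ on that window. Inequalities (3.3) on the window give $|w_n-z_n'|\le C_\ell E$.

At each end of the window, either the data of $w$ and $z$ agree, or that end is $\ell$ steps from $n$ and the data differ by at most $D$. Changing one datum at a time, Lemma 3.2 and the case $E=0$ give $|w_n-z_n|\le C\rho^\ell D$. Fix $\ell$ with $C\rho^\ell\le\frac12$. Then $D\le2C_\ell E$. ∎

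**Corollary 3.4.** *Let $\omega$ be admissible, and let $z'$ be a chain on $[0,\infty)$ with $e_n\le E\omega^{(n)}$. For $x\in X_0$, let $z^N$ be the orbit on $[0,N]$ with data $(x,y_N')$, and put $B=E+(1+\beta_0)|x-x_0'|$. Then $z^N$ converges termwise to an orbit $z$, and*
$$|z^N_n-z_n'|\le CB\omega^{(n)},\qquad |z_n^N-z_n|\le CB\omega^{(n)}\rho^{N-n}. \tag{3.4}$$
*It is the only orbit with $x_0=x$ and $|z_n-z_n'|=O(\omega^{(n)})$.*

*Proof.* The first bound follows from Lemmas 3.2 and 3.3. For $N'>N$, Lemma 3.3 on $[0,N]$ with $E=0$ gives
$$|z^{N'}_n-z^N_n|\le CB\,b^{[n,N)}\omega^{(N)}\le CB\omega^{(n)}\rho^{N-n}.$$
So the sequence converges, and the limit is an orbit because each $\Phi_n$ is Lipschitz. The same estimate, with $N\to\infty$, gives uniqueness. ∎

### 3.3. Proof of Theorem 3.1

Choose $\rho<1$ with $\rho^2\ge\sup b\max\{\lambda_s,\varepsilon\}$. Any positive function between $\max\{\lambda_s/\rho,\varepsilon\}$ and $\rho/b$ is admissible, so admissible weights $\omega\ge\varepsilon$ exist. For each of them, $i(m_n)$ is a chain with defects at most $\eta(m)\omega^{(n)}$.

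Let $z^N(m,x)$ be the orbit with data $(x,i_Y(m_N))$. Corollary 3.4 provides its limit $z(m,x)$, which does not depend on $\omega$. Define $f_m(x)=y_0$ and $h_m(x)=x_1$.

The corollary gives (3) and the second bound in (1). The Lipschitz bounds pass to the limit from Lemma 3.2. The shifted orbit $(z_{n+1})$ satisfies the growth condition over $um$. Hence $y_1=f_{um}(x_1)$, which is (3.1).

Now let $f'$ be as in (4), with induced map $h'$. The number $t=|h_m'(i_X(m))-i_X(um)|$ satisfies
$$t\le\eta(um)+\alpha'(m)\big(\beta'(um)\,t+C\eta'(um)\big).$$
Thus $t\le C(\eta+\eta')(um)$. For $f'=f$ this completes (2).

In general, (B) gives $\operatorname{Lip}h_m'\le\lambda_s(m)$. An orbit on the graph of $f'$ therefore satisfies
$$|x_{n+1}-i_X(m_{n+1})|\le\lambda_{s,n}|x_n-i_X(m_n)|+O(\omega^{(n+1)}).$$
It follows that $|z_n-i(m_n)|=O(\omega^{(n)})$, and (3) gives $f'=f$. ∎

## 4. Regularity of invariant graphs

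### 4.1. Settings

From now on $i$ is invariant, the six functions of Section 2.1 are bounded, and $\sup b\lambda_s<1$. We write $|x|$, $|z|$, $|p|$ for distances to $i$. By Lemma 3.2,
$$|z_n|,\ |z^N_n|\le C\lambda_s^{(n)}|x|.$$
The letter $D$ denotes differentiation along fibers, except in $Du$. We use the following hypotheses, in which $\zeta\ge0$ is small.

**(H1)** $X,Y$ are topological bundles and $u$ is continuous. On an open set $M'\supset u(M)$, the section $i$ is continuous, and the bundle charts and their inverses are Lipschitz on fibers, locally uniformly. When continuity of fiber derivatives is discussed, the charts are $C^1$ on fibers and their transition maps have continuous fiber derivatives.

**(H2)** Each point $m$ of a set $M_1\supset u(M)$ is the center of a ball $U_m$ of fixed radius, for a metric $d$ that may depend on $m$. Bundle charts identify the fibers over $m'\in U_m$ with those over $m$. They are the identity for $m'=m$ and are uniformly bi-Lipschitz. A hat marks an object over $m'$ pulled back by the charts at $m$ and $um$. There is a bounded function $\mu$ on $M_1$ such that, whenever $\delta=d(m',m)$ is below a fixed bound, $um'\in U_{um}$ and
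$$d(um',um)\le(\mu(m)+\zeta)\delta,\qquad \lambda_s(m')\le\lambda_s(m)+\zeta,\qquad |\hat\imath(m')-i(m)|\le C\delta .$$

**(H3)** (H2) holds with $\hat\imath(m')=i(m)$. The fibers are Banach spaces, and $\Phi$ and the charts are $C^1$ on each fiber. Vectors tangent to fibers are pulled back by the derivatives of the charts.

**(H4)** (H3) holds, together with the following.

- $M$ is a $C^1$ Finsler manifold with path metric $d$. Each $U_m$ has a chart into $T_mM$ with derivative the identity at $m$. These derivatives and their inverses are uniformly bounded, and are used to pull back vectors tangent to $M$.
- $u$ is $C^1$, $\mu=|Du|$ on $M_1$, and $|Du|\le\mu(m)+\zeta$ on $U_m$.
- $X,Y$ are $C^1$ bundles with continuous connections, and the bundle charts are $C^1$. Their covariant derivatives vanish over the center $m$ and are uniformly bounded for $|x|,|y|\le R$, for each $R$.

A connection splits a tangent vector into a base part $v$ and a fiber part $\xi$. A $C^1$ bundle map $g$ over $u$ sends $(v,\xi)$ to $(Du\,v,\ \nabla g\,v+Dg\,\xi)$, and this defines $\nabla g$.

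Assumptions (E1)–(E5) of [Che19] imply (H1)–(H4), after enlarging $\zeta$ by a fixed factor and lowering $\mu$ to $|Du|$. Under (H4), (H1) holds with $M'=\bigcup_{m\in M_1}U_m$.

**Conditions on $\Phi$.** For $m\in M_1$, $m'$ as in (H2), and all $p$, consider:

- **(L0)** $|\hat\Phi_{m'}(p)-\Phi_m(p)|\le C\delta$.
- **(L1)** $|D\hat\Phi_{m'}(p)-D\Phi_m(p)|\le C\delta$, and $D\Phi$ is uniformly Lipschitz on all fibers.
- **(L2)** $|\widehat{\nabla\Phi}_{m'}(p)-\nabla\Phi_m(p)|\le C\delta$, and $\nabla\Phi$ is uniformly Lipschitz on all fibers.

As in [Che19], $\Phi\in C^{1,1}$ means that $\Phi$ is $C^1$ and all three conditions hold. Under (H3) and (L1), the mean value inequality gives
$$|\hat\Phi_{m'}(p)-\Phi_m(p)|\le C\delta|p|. \tag{4.1}$$
Under (H4), $\nabla\Phi_m$ is the derivative of $m'\mapsto\hat\Phi_{m'}$ at $m$. So $\Phi\in C^{1,1}$ implies
$$|\nabla\Phi_m(p)|\le C\min\{1,|p|\}\ \text{ on }M_1,\qquad |\nabla\Phi_m(p)|\le C\ \text{ on }M'. \tag{4.2}$$

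**Gap conditions.** Put $\mu=1$ outside $M_1$, and define
$$\Gamma=\{(s,t)\in[0,\infty)^2:\ (b\lambda_s^s\mu^t)^{(n)}\to0\text{ uniformly on }M\}.$$
This set is convex and contains $(1,0)$. The pointwise condition $\sup b\lambda_s^s\mu^t<1$ implies $(s,t)\in\Gamma$. So do the Lyapunov number conditions of [Che19, Remark 6.1], provided the decay they express is uniform in $m$. Example A.1 shows that this proviso cannot be dropped.

### 4.2. Statement

Call $g$ *$\nu$-Hölder in the base* if $|\hat g_{m'}(x)-g_m(x)|\le C_R\,\delta^\nu$ for $m\in M_1$, $|x|\le R$, and $\delta$ below a fixed bound. With $x_1=h_m(x)$ and $p=(x,f_{um}(x_1))$, the variational equations of (3.1) are
$$(P^1,K^1_m(x))=D\Phi_m(p)\big(\mathrm{id},\,K^1_{um}(x_1)P^1\big), \tag{4.3}$$
$$(P,K_m(x))=\nabla\Phi_m(p)+D_y\Phi_m(p)\big(K_{um}(x_1)Du(m)+Df_{um}(x_1)P\big). \tag{4.4}$$
The operators $P^1$ and $P$ are determined by the first components.

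**Theorem 4.1.** *Let $0<\nu,\tau\le1$, and let $\zeta$ be small in terms of the gap conditions used.*

1. *$f_m(i_X(m))=i_Y(m)$. Under (H1), if $\Phi$ is continuous, so is $f$.*
2. *If the fibers are Banach spaces and each $\Phi_m$ is $C^1$, then each $f_m$ is $C^1$. Its derivative is the only solution of (4.3) with $|K^1_m|\le\beta'(m)$. Under (H1), if $\Phi$ and $D\Phi$ are continuous, so is $Df$.*
3. *Suppose the $\Phi_m$ are $C^k$ with uniformly bounded derivatives of orders $1,\dots,k$, and $(k,0)\in\Gamma$. Then the $f_m$ have the same property. If also $D^k\Phi_m$ is uniformly $\nu$-Hölder and $(k+\nu,0)\in\Gamma$, then so is $D^kf_m$.*
4. *$f$ is $\nu$-Hölder in the base under any one of the following:*
   - *(a) (H2), (L0), and $(1-\nu,\nu),(1,\nu)\in\Gamma$;*
   - *(b) (H3), (L1), and $(1,\nu)\in\Gamma$;*
   - *(c) (H4), $\Phi\in C^{1,1}$, and $(1-\nu,\nu)\in\Gamma$.*
5. *Assume (H3) and $(1,\nu)\in\Gamma$. If $D\Phi$ along $i$ is $\nu$-Hölder in the base, so is $Df$ along $i_X$.*
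6. *Assume (H3), (L1), and $(1,\nu),(2,\nu),(1+\tau,0)\in\Gamma$. Then $Df$ is $\nu\tau$-Hölder in the base.*
7. *Assume (H4), $\Phi\in C^{1,1}$, and $(1,1)\in\Gamma$. Then $f$ is $C^1$, and $|\nabla f_m(x)|\le C|x|$ on $M_1$. No other solution of (4.4) has such a bound. If also $(1+\nu,0),(1+\nu,1)\in\Gamma$, then each $\nabla f_m$ is $\nu$-Hölder on $\{|x|\le R\}$, uniformly for $m\in M_1$.*
8. *Assume (H4), $\Phi\in C^{1,1}$, $(1,1)\in\Gamma$, and $|\widehat{Du}(m')-Du(m)|\le C\delta$. Then $\nabla f$ is $\nu$-Hölder in the base under either of the following:*
   - *(a) $(2,0),(2,1),(1-\nu,1+\nu),(1,1+\nu)\in\Gamma$;*
   - *(b) $\sup\lambda_s<1$, $(1,1+\nu)\in\Gamma$, and $|\widehat{\nabla\Phi}_{m'}(p)-\nabla\Phi_m(p)|\le C\delta|p|$ for $m'\in M_1$.*

The items are numbered as in [Che19, Theorem 6.2]. In terms of the exponents $\alpha,\beta,\gamma$ used there, take $\nu=\gamma\alpha$ in (3) and (5), $\nu=\alpha\beta$ in (7), and $(\nu,\tau)=(\alpha,\beta)$ elsewhere. The two alternatives in item (4) there are our (a) and (c). The last inequality in (8)(b) follows from the $C^{2,1}$ hypothesis there by the mean value inequality, since $\nabla\Phi$ vanishes along $i$ over $M_1$.

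### 4.3. Choice of weights

For a bounded function $\lambda\ge0$, put $\tilde\lambda=\big((\lambda+\sigma)^{(L)}\big)^{1/L}$ with $\sigma>0$ and $L\in\mathbb N$. The products $\tilde\lambda^{(n)}$ and $(\lambda+\sigma)^{(n)}$ differ by a factor bounded above and below independently of $m$ and $n$. Set
$$a=\tilde\lambda_s,\qquad c=\tilde\mu,\qquad \bar c=\max\{1,c\}.$$
Each item assumes that finitely many points lie in $\Gamma$. Let $\Gamma_0$ be the convex hull of these points and $(1,0)$. Choose $L$ large and then $\sigma$ small, so that $\sup\tilde b\,a^sc^t<1$ at those points, and hence on $\Gamma_0$. Under pointwise gap conditions, $L=1$ suffices. We require $\zeta\le\sigma/2$.

The maximum of $a$ and finitely many monomials $a^sc^t$ with exponents in $\Gamma_0$ is an admissible weight. Lemma 3.3 therefore takes the following form.

> **Comparison.** Let an orbit $z$ and a chain $z'$ on $[0,N]$ share $x_0$. Suppose the defects of $z'$ and the mismatch $\Delta y_N$ are bounded by $E$ times a finite sum of sequences $(a^sc^t)^{(n)}$ with $(s,t)\in\Gamma_0$. Then $|z_n-z_n'|\le CE\omega^{(n)}$, where $\omega$ is the maximum of $a$ and these monomials.

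For $N=\infty$, the condition on $\Delta y_N$ is replaced by $\Delta y_n=O(\omega_0^{(n)})$ for some admissible $\omega_0$. In each application this follows from the a priori bounds on the two sequences. Since $a$ and $c$ are bounded above and below, shifting $n$ by one costs only a constant.

### 4.4. Continuity and smooth leaves: items (1)–(3)

The point $h_m(x)$ is the fixed point of the uniform contraction $F_m(x,f_{um}(\cdot))$, and $um\in M'$. By (3.1), the contraction principle and the implicit function theorem, continuity of $f$, continuity of $Df$ and $C^1$ smoothness all extend from $M'$ to $M$. We therefore prove these properties over $M'$.

Say that $g^N\to g$ *continuously* if, in local charts, $g^N(q')\to g(q)$ as $(N,q')\to(\infty,q)$. Such a limit is continuous. If $C^1$ maps converge pointwise and their derivatives converge continuously, the mean value inequality shows that the limit is $C^1$ and has the limiting derivative.

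*Proof of (1).* The first assertion follows from Theorem 3.1 with $\eta=0$. Fix $N$ and let $(m',x')\to(m,x)$. Transport $z^N(m,x)$ by charts to the fibers over the orbit of $m'$, and reset its boundary data to $(x',i_Y(u^Nm'))$. The defects of this chain tend to zero. By Lemma 3.3, so does its distance from $z^N(m',x')$. Thus $z^N$ is continuous. By (3.4), $z_n^N\to z_n$ locally uniformly, and hence continuously. ∎

All derivatives will solve an affine problem
$$(\dot x_{n+1},\dot y_n)=D\Phi_n(p_n)(\dot x_n,\dot y_{n+1})+r_n,\qquad \dot x_0=\xi, \tag{4.5}$$
with unknowns $w_n=(\dot x_n,\dot y_n)$. Suppose $|r_n|\le E\omega^{(n)}$, where $\omega$ is a weight from Section 4.3. Apply Lemma 2.1, and Corollary 3.4 to the zero chain. There is one solution on $[0,N]$ with $\dot y_N=0$, and one solution on $[0,\infty)$ of order $O(\omega^{(n)})$. Both satisfy
$$|w_n|\le C(E+|\xi|)\,\omega^{(n)}. \tag{4.6}$$
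By linearity these estimates also apply to operator-valued solutions.

Lemmas 2.1 and 3.2 show that the linearized finite boundary value problem is invertible. By the implicit function theorem, $z^N$ is therefore as smooth as its data.

**Lemma 4.2.** *Consider problems (4.5) of horizon $N$ that depend on a parameter. Suppose that for each $n$ the coefficients and forcing terms converge continuously as $N\to\infty$, and that $E$ is locally bounded, uniformly in $N$. Then each $w_n^N$ converges continuously to the solution $w_n$ of the limiting problem.*

*Proof.* Fix $\ell\ge n$. For horizons $N\in[\ell,\infty]$, compare the solution with the solution of the same equations on $[0,\ell]$ having $\dot y_\ell=0$. By (3.2) and (4.6), they differ at time $n$ by $O(\rho^{\ell-n})$, locally uniformly in the parameter and uniformly in $N$. The truncated solution depends continuously on finitely many coefficients and forcing terms, because operator inversion is continuous. Pass to the limit, and then let $\ell\to\infty$. ∎

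*Proof of (2).* The derivative $Dz^N$ solves (4.5) along $z^N$ with $r_n=0$. By Lemma 4.2 with parameter $x$, each $z_n$ is $C^1$ in $x$, and $Dz$ solves (4.5) along $z$. Taking $(m,x)$ as the parameter gives continuity of $Df$.

Differentiating (3.1) gives (4.3). Conversely, a solution $K^1$ with $|K^1_m|\le\beta'(m)$ generates a solution of (4.5) with $\dot y_n=K^1_n(x_n)\dot x_n$. By Lemma 2.1 and (2.1), this solution is $O(\lambda_s^{(n)})$. So it equals $Dz\,\xi$, and $K^1=Df$. ∎

*Proof of (3).* For $s\ge1$ put $\omega_s=\max\{a,a^s\}$. Then $\omega_s\omega_{s'}\le\omega_{s+s'}$ and $a^\nu\omega_s\le\omega_{s+\nu}$.

For $2\le j\le k$, the derivative $D^jz^N$ solves (4.5) with $\xi=0$. Its forcing is a sum of terms
$$D^l\Phi_n(p_n)(D^{j_1}p_n,\dots,D^{j_l}p_n),\qquad l\ge2,\quad j_1+\dots+j_l=j.$$
Induction on $j$, using (4.6) and Lemma 4.2, gives $|D^jz_n^N|\le C\omega_j^{(n)}$ and continuous convergence. This proves the first assertion.

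For the second, take two points $x,x'$ at distance $\delta$. Along their orbits, $D^l\Phi_n$ differs by at most $C\delta^\nu(a^\nu)^{(n)}$ for $1\le l\le k$. By induction on $j\ge1$, the sequence $D^jz(x')$ is a chain for the equation of $D^jz(x)$ with defects at most $C\delta^\nu\omega_{j+\nu}^{(n)}$. Comparison gives the same bound for the difference of the two solutions, and this closes the induction. ∎

### 4.5. Smoothness in the base: item (7)

Differentiate $z^N(m,x)$ in the direction $(v,\xi)$. The chain rule gives (4.5) with
$$r_n=\nabla\Phi_n(p_n)v_n,\qquad v_n=Du^n(m)v. \tag{4.7}$$
The terminal condition is $\dot y_N=0$, because $\nabla i=0$ on $M_1$. By (4.2), $|r_n|\le C(1+|x|)|v|(ac)^{(n)}$. For $m\in M_1$, the factor $1+|x|$ can be replaced by $|x|$.

The weight $a\bar c$ is admissible, so Lemma 4.2 shows that $f$ is $C^1$. For $\xi=0$ we have $\dot y_0=\nabla f_m(x)v$, and for $m\in M_1$,
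$$|w_n|\le C|x||v|(a\bar c)^{(n)}.$$

Differentiating (3.1) gives (4.4). Let $K$ be any solution with $|K_m(x)|\le C|x|$ on $M_1$. The first component of (4.4) gives $|P|\le C|x|$ there. The formulas
$$\dot x_0=0,\qquad \dot x_{n+1}=Dh_n\,\dot x_n+Pv_n,\qquad \dot y_n=Df_n\,\dot x_n+K_nv_n,$$
evaluated along the orbit, define a solution of (4.5), (4.7) of order $O((a\bar c)^{(n)})$. Hence $K=\nabla f$.

Finally, let $m\in M_1$, $|x|,|x'|\le R$, $\delta=|x-x'|$ and $|v|\le1$. The solution for $x'$ is a chain for the equation for $x$, with defects at most
$$C\min\{1,\delta a^{(n)}\}(a\bar c)^{(n)}+C\delta(ac)^{(n)}\le C\delta^\nu\big(\max\{a,a^{1+\nu}\}\,\bar c\big)^{(n)}.$$
The exponents are $(1,0),(1,1),(1+\nu,0),(1+\nu,1)$, so Comparison gives the Hölder bound. Equation (4.4) and item (3) carry the bound from $um$ to any $m\notin M_1$, with a constant depending on $m$. ∎

### 4.6. Hölder continuity in the base: items (4)(a,b), (5), (6), (8)

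Fix $m\in M_1$, $|x|\le R$, and $m'$ with $0<\delta=d(m',m)\le\epsilon$, where $\epsilon$ is a small fixed number. Constants may now depend on $R$. Put $\delta_n=\delta(\mu+\sigma)^{(n)}$, and let $N\le\infty$ be the first $n$ with $\delta_n>\epsilon$.

By (H2), for $n\le N$ the point $u^nm'$ lies in the chart at $m_n$, at distance at most $\delta_n$ from $m_n$. Moreover,
$$\begin{aligned}
\delta_n&\le C\delta^s(c^s)^{(n)} &&(n\le N,\ 0<s\le1),\\
1&\le C\delta^s(c^s)^{(N)} &&(N<\infty,\ s>0).
\end{aligned}\tag{4.8}$$
A priori bounds along the orbit of $m'$ may be derived with $\sigma/2$ in place of $\sigma$. Since $\zeta\le\sigma/2$, for $n\le N$ they then hold with the weights along the orbit of $m$, up to a constant.

Let $z=z(m,x)$. Let $z'$ be the corresponding orbit over $m'$, pulled back by the charts, so that $x_0'=x$ and $y_0'=\hat f_{m'}(x)$. It is a chain on $[0,N]$ whose defects are bounded by the differences $|\hat\Phi_n(p_n')-\Phi_n(p_n')|$.

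*Proof of (4)(a).* In this proof only, stop at the first time $N$ with $\delta_N>\min\{\epsilon,a^{(N)}\}$. Then $|z_n'|\le C(a^{(n)}+\delta_n)\le Ca^{(n)}$ for $n\le N$. The defects are at most
$$C\delta_n\le C\delta^\nu(a^{1-\nu}c^\nu)^{(n)}.$$
The terminal mismatch is at most $Ca^{(N)}$. According to which stopping condition occurred, this is bounded by $C\delta^\nu(ac^\nu)^{(N)}$ or by $C\delta^\nu(a^{1-\nu}c^\nu)^{(N)}$. Apply Comparison. ∎

*Proof of (4)(b).* We have $|z_n|,|z_n'|\le Ca^{(n)}$. By (4.1) and (4.8), the defects and the terminal mismatch are bounded by $C\delta^\nu(ac^\nu)^{(n)}$. Hence
$$|z_n-z_n'|\le C\delta^\nu(a\bar c^\nu)^{(n)}\qquad(n\le N). \tag{4.9}$$
Take $n=0$. ∎

For the derivatives, put
$$J_n=|D\hat\Phi_n(p_n')-D\Phi_n(p_n)|,\qquad J_n'=|\widehat{\nabla\Phi}_n(p_n')-\nabla\Phi_n(p_n)|.$$
Conditions (L1) and (L2) give, respectively,
$$J_n\le C\min\{1,\ \delta_n+|p_n-p_n'|\},\qquad J'_n\le C(\delta_n+|p_n-p_n'|).$$

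*Proof of (5) and (6).* Let $w$ solve (4.5) with $r_n=0$ and $|\xi|\le1$. Let $w'$ be the pulled-back solution over $m'$ with the same initial vector. Both are bounded by $Ca^{(n)}$, and $w'$ is a chain for the equation of $w$ with defects at most $CJ_na^{(n)}$.

In (5) we take $x=i_X(m)$, so $J_n\le C\delta_n^\nu$. The defects and the terminal mismatch are then bounded by $C\delta^\nu(ac^\nu)^{(n)}$.

In (6), estimate (4.9) gives
$$J_n\le C\delta^{\nu\tau}\max\{c^{\nu\tau},a^\tau,a^\tau c^{\nu\tau}\}^{(n)}.$$
The terminal mismatch is at most $C\delta^{\nu\tau}(ac^{\nu\tau})^{(N)}$. The exponents that occur are $(1,\nu\tau)$, $(1+\tau,0)$ and $(1+\tau,\nu\tau)$, all in $\Gamma_0$. Comparison proves both items. ∎

*Proof of (8).* Let $w$ solve (4.5), (4.7) with $\xi=0$ and $|v|\le1$. Let $w'$ and $v_n'$ be the corresponding pulled-back objects over $m'$. We have
$$|w_n|,|w_n'|\le C(a\bar c)^{(n)},\qquad |v_n'|\le Cc^{(n)},\qquad J_n'\le Ca^{(n)}.$$
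Also (4.9) holds with $\nu=1$. The recursion $|v'_{n+1}-v_{n+1}|\le\mu_n|v_n'-v_n|+C\delta_nc^{(n)}$ gives
$$|v_n'-v_n|\le C\delta^\nu(c\bar c^\nu)^{(n)}.$$
The defects of $w'$ in the equation of $w$ are bounded by
$$J_n|w_n'|+J_n'|v_n'|+Ca^{(n)}|v_n'-v_n|. \tag{4.10}$$
Put $\omega=a\bar c^{1+\nu}$, which is admissible in both cases. The last term of (4.10) and the terminal mismatch are bounded by $C\delta^\nu\omega^{(n)}$.

In case (b) we may take $a\le1$. Then
$$J_n\le C\min\{1,\delta\bar c^{(n)}\},\qquad J_n'\le Ca^{(n)}\min\{1,\delta\bar c^{(n)}\}.$$
So the first two terms of (4.10) are also bounded by $C\delta^\nu\omega^{(n)}$, and Comparison applies.

In case (a) we have $J_n'\le C\min\{a^{(n)},\delta\max\{c,a\bar c\}^{(n)}\}$. Hence the second term is at most $C\delta^\nu\max\{a^{1-\nu}c^{1+\nu},\omega\}^{(n)}$.

For the first term, put $\kappa=1/(1+\nu)$ and $\omega_*=\max\{a,a^\kappa c\}$. This weight is admissible, because $(\kappa,1)$ lies on the segment from $(1,0)$ to $(1-\nu,1+\nu)$. Note that $c^{(n)}\min\{1,a^{(n)}\}\le\omega_*^{(n)}$. Thus (4.2) and (4.6) give $|w_n'|\le C\omega_*^{(n)}$.

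Likewise, by (L0) and (4.1), the defects of $z'$ are at most $C\delta\omega_*^{(n)}$. By (4.8), its terminal mismatch is at most $C\delta^{1+\nu}\omega^{(N)}$. Lemma 3.3 gives
$$|z_n-z_n'|\le C\big(\delta\omega_*^{(n)}+\delta^{1+\nu}\omega^{(n)}\big).$$
For $s_1,s_2\ge0$ we have $\min\{1,s_1+s_2\}\le s_1^\nu+s_2^{\nu\kappa}$, and $\nu\kappa=1-\kappa$. Therefore
$$J_n\le C\delta^\nu\max\{c^\nu,\ a^\nu,\ a^{1-\kappa},\ a^{1-\kappa}c^\nu\}^{(n)}.$$
Multiplication by $\omega_*^{(n)}$ produces the exponents
$$(1,\nu),\ (1+\nu,0),\ (2-\kappa,0),\ (2-\kappa,\nu),\ (\kappa+\nu,1),\ (1,1),\ (\kappa,1+\nu),\ (1,1+\nu).$$
The first six lie in $[1,2]\times[0,1]$, and the last two in $[1-\nu,1]\times\{1+\nu\}$. Both sets are contained in $\Gamma_0$, so Comparison applies. ∎

### 4.7. Hölder continuity in the base: item (4)(c)

Here the condition $(1,\nu)\in\Gamma$ is unavailable, so we do not stop the base orbits. Join $m$ to $m'$ by a $C^1$ path $m(t)$, $0\le t\le1$, in $U_m$ with speed at most $2\delta$. For $N\ge1$, let $f^N(t)$ be the entry $y_0$ of $z^N$ over $m(t)$, read in the chart at $m$ with $x$ fixed. All products below are taken along the orbit of $m(t)$.

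Consider (4.5) with $\xi=0$ and a single nonzero forcing term $r_k$. Lemma 3.3 with weight $a$ gives $|w_k|\le C|r_k|$. The same lemma on $[0,k]$ then gives $|\dot y_0|\le Cb^{(k)}|r_k|$. By superposition, (4.2) and the bounds on the charts,
$$\Big|\frac{d}{dt}f^N\Big|\le C\delta\sum_{k<N}(\tilde bc)^{(k)}.$$
If $\nu=1$, the sum is bounded and we are done.

Let $\nu<1$ and put $g_N=f^{N+1}-f^N$. Lemma 3.3 gives $|g_N|\le C(\tilde ba)^{(N)}$. Hence, for some $q<1$,
$$|g_N|^{1-\nu}|g_N'|^\nu\le C\delta^\nu\sum_{k\le N}(\tilde ba^{1-\nu}c^\nu)^{(k)}\big((\tilde ba)^{1-\nu}\big)^{[k,N)}\le C\delta^\nu(N+1)q^N=:A_N .$$
In particular $|g_N'|\le A_N$ wherever $|g_N|\ge A_N$. So either $|g_N|\le2A_N$ on all of $[0,1]$, or $|g_N|>A_N$ on all of $[0,1]$. In both cases $|g_N(1)-g_N(0)|\le4A_N$. Summing over $N$ and adding $|f^1(1)-f^1(0)|\le C\delta$ proves (4)(c). This completes the proof of Theorem 4.1. ∎

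## Appendix. The two corrections

In both examples the fibers are $\mathbb R$, $i=0$, and Case I holds with $\alpha=0$.

**Example A.1 (non-uniform gaps).** Let $M=\{0,1,2,\dots\}$ and $u(k)=\max\{k-1,0\}$. Put $\lambda(0)=1$ and $\lambda(k)=4$ for $k\ge1$, and define
$$\Phi_k(x,y)=\big(\lambda(k)x,\ y/8+1-\cos x\big).$$
We may take $\beta=\beta'=2$, $\lambda_s=\lambda$ and $\lambda_u=1/8$. Every base orbit ends at $0$, so all sup Lyapunov numbers of $\lambda_s^2\lambda_u$ equal $1/8$. However,
$$f_k(x)=\sum_{n\ge0}8^{-n}\big(1-\cos(\lambda^{(n)}(k)x)\big),\qquad f_k''(0)\ge2^k.$$
The maps $Df_k$ are not uniformly Lipschitz. This contradicts [Che19, Theorem 6.2(3)] if its gap condition is imposed only orbit by orbit.

The base estimates (4) and (5) fail in the same way. Take $u(k,t)=(\max\{k-1,0\},\lambda(k)t)$ for $t\in\mathbb R$, and $\Phi=(x,\ y/2+\sin t\sin x)$. Then $\partial_tf_{(k,0)}(x)=c_k\sin x$ with $c_k\ge2^k$.

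**Example A.2 (points outside $M_1$).** Let $M=\{0,1,2,\dots\}\times\mathbb R$, $M_1=\{0\}\times\mathbb R$ and $u(k,t)=(0,kt)$. Put $F=x$ and
$$G_{(0,t)}=\sin t\,\sin x,\qquad G_{(k,t)}=\frac{\sin(\sqrt k\,x)\sin y}{2k}\quad(k\ge1).$$
Then $\Phi\in C^{1,1}$, and we may take $\beta=\beta'=\lambda_s=1$ with $\lambda_u\le\frac12$ and $\lambda_u|Du|\le\frac12$. All hypotheses of [Che19, Theorem 6.2(7)] hold. But
$$\partial_tf_{(k,0)}(x)=\tfrac12\sin(\sqrt k\,x)\sin x,$$
and this family is not equicontinuous on $[0,2]$. So the Hölder constant in item (7) cannot be uniform over all of $M$.
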